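\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\ind}{\mathbf{1}}

\title{Exponential tails for subcritical percolation clusters:\\ a proof by induction on the edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof that the cluster volume has an exponential tail in subcritical Bernoulli percolation on any transitive graph. A single induction on the number of edges bounds the generating function of the volume at $1/s$ by the inverse of the generating function at $s$, taken at a slightly larger parameter. The only tool is the independence of the edges. The induction also extends to the free random-cluster model.
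\end{abstract}

{\footnotesize\tableofcontents}

\section{Introduction}

Let $G=(V,E)$ be an infinite graph which is connected, locally finite and vertex-transitive, and let $o\in V$. In \textit{Bernoulli bond percolation} of parameter $p$, the edges are independently \textit{open} with probability $p$ and \textit{closed} with probability $1-p$. We write $\Pro_p$ and $\E_p$ for probability and expectation. The \textit{cluster} $\calC_v$ of a vertex $v$ consists of the vertices that can be reached from $v$ along open edges. Set
\[
\psi_n(p)=\Pro_p\big[|\calC_o|\ge n\big],\qquad \theta(p)=\Pro_p\big[|\calC_o|=\infty\big],\qquad p_c=\inf\{p\in[0,1]:\theta(p)>0\}.
\]
The purpose of this note is to give an elementary proof of the following classical result.

\begin{theorem}\label{thm:main}
If $p<p_c$, then one can find $c,C>0$ such that $\psi_n(p)\le Ce^{-cn}$ for all $n\ge0$.
\end{theorem}

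This theorem is due to Menshikov \cite{Men86} and to Aizenman and Barsky \cite{AB87}, in combination with results of Kesten \cite{Kes81} and of Aizenman and Newman \cite{AN84} which turn a finite mean volume into an exponential tail. See \cite{AV08} for graphs of arbitrary growth. Later proofs were found by Duminil-Copin and Tassion \cite{DT16}, by Duminil-Copin, Raoufi and Tassion \cite{DRT19}, and by Hutchcroft \cite{Hut20}, who treats the volume directly. All of these use differential inequalities. Vanneuville \cite{Van22,Van25} replaced them with a stochastic comparison along an exploration, in the spirit of Russo \cite{Rus82}. The proof in \cite{Van25} is the simplest earlier one that we know, and it is our starting point. Section~\ref{sec:comp} describes what we take from it and what we are able to remove.

\medskip

We work with the generating function $\E_p[s^{|\calC_o|}]$, where $s\in(0,1)$, with the conventions $s^{\infty}=0$ and $s^{-\infty}=\infty$. It is positive, since $o$ may be isolated, and it tends to $1-\theta(p)$ as $s\uparrow1$. We deduce Theorem \ref{thm:main} from the following quantitative statement.

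\begin{theorem}\label{thm:quant}
Let $p,q,s\in(0,1)$, write $a=\E_p\big[s^{|\calC_o|}\big]$, and assume that
\begin{equation}\label{eq:odds}
\frac{q}{1-q}\le a\,\frac{p}{1-p}.
\end{equation}
Then, for all $n\ge0$,
\[
\E_q\big[s^{-|\calC_o|}\,\ind_{|\calC_o|\ge n}\big]\le\frac{\psi_n(p)}{a},
\qquad\text{and in particular}\qquad
\psi_n(q)\le\frac{\psi_n(p)}{a}\,s^n.
\]
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main} from Theorem \ref{thm:quant}]
There is nothing to prove at parameter $0$. Given $q\in(0,p_c)$, pick $p\in(q,p_c)$. As $\theta(p)=0$, we have $a\to1$ when $s\uparrow1$, so \eqref{eq:odds} holds for some $s<1$. For this $s$ we get $\psi_n(q)\le s^n/a$ for all $n$.
\end{proof}

If $s=e^{-h}$, then $a=1-m_h(p)$, where $m_h(p)$ is the \textit{magnetization} of \cite{AB87}. The choice $q=pa$ satisfies \eqref{eq:odds}, because then $1-q\ge1-p$. So Theorem \ref{thm:quant} contains Vanneuville's near-critical estimate \cite[Theorem 2]{Van25},
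\[
\psi_n\big(p(1-m_h(p))\big)\le\frac{\psi_n(p)}{1-m_h(p)}\,e^{-hn}.
\]
It also gives the \textit{mean-field lower bound} of Chayes and Chayes \cite{CC87}, with the constant obtained in \cite{DT17}.

\begin{theorem}\label{thm:mf}
If $p_c<p<1$, then $\displaystyle\theta(p)\ge\frac{p-p_c}{p(1-p_c)}$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:mf} from Theorem \ref{thm:quant}]
If $q<1$ and $\theta(q)>0$, then $\psi_n(q)$ does not tend to $0$, so \eqref{eq:odds} fails for every $s$. Letting $s\uparrow1$ and taking the infimum over such $q$ gives $\frac{p_c}{1-p_c}\ge(1-\theta(p))\frac{p}{1-p}$, which rearranges to the claim.
\end{proof}

\noindent\textbf{Organization of the note:}
\begin{itemize}
\item Section \ref{sec:idea} explains the idea.
\item Sections \ref{sec:gen} and \ref{sec:proof} contain the whole proof of Theorem \ref{thm:quant}. They use no outside result.
\item Section \ref{sec:comp} compares the proof with earlier ones and extends it to a dependent model. It is not needed for the results above.
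\end{itemize}

\section{The idea behind the proof}\label{sec:idea}

The case $n=0$ of Theorem \ref{thm:quant} is already enough for Theorem \ref{thm:main}. With $N=|\calC_o|$, it reads
\[
\E_q\big[s^{-N}\big]\;\E_p\big[s^{N}\big]\le1.
\]
For $q=p$, Cauchy--Schwarz gives the opposite inequality. How far must $q$ be lowered to reverse it? Suppose that $N$ depended on just one edge, and that opening this edge multiplied $s^N$ by some $r\le1$. The product would then be
\[
\Big(1-q+\frac qr\Big)(1-p+pr)=1-\frac{1-r}{r}\,\big(rp(1-q)-q(1-p)\big),
\]
which is at most $1$ under \eqref{eq:odds} provided that $r\ge a$.

In percolation, one edge can add arbitrarily many vertices to the cluster. But what it adds is a fresh cluster in a smaller graph, so that $r\ge a$ holds \textit{on average}. This is enough to run the one-edge computation inductively, if the cluster is allowed to start from a set of vertices.

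\section{A general inequality for finite sets of edges}\label{sec:gen}

Let $p,q,s,a$ be as in Theorem \ref{thm:quant}. Given finite sets $A\subseteq V$ and $F\subseteq E$, let $K(A,F)$ be the set of vertices that lie in $A$ or are joined to $A$ by a path of open edges of $F$.

\begin{lemma}\label{lem:key}
Let $A\subseteq V$ and $F\subseteq E$ be finite and let $N=|K(A,F)|$. For every non-decreasing $f:\{0,1,\dots\}\to\mathbb{R}$,
\[
\E_q\big[f(N)\big]\;\E_p\big[s^N\big]\le\E_p\big[f(N)\,s^N\big].
\]
\end{lemma}

\begin{proof}
We use induction on $|F|$, for all $A$ at once. If no edge of $F$ has exactly one endpoint in $A$ (for instance if $F=\emptyset$), then $N=|A|$ is constant and the two sides are equal. Otherwise, pick $e=\{v,w\}\in F$ with $v\in A$ and $w\notin A$, and set
\[
F'=F\setminus\{e\},\qquad N_0=|K(A,F')|,\qquad N_1=|K(A\cup\{w\},F')|.
\]
Then $N=N_0$ if $e$ is closed, $N=N_1$ if $e$ is open, and $(N_0,N_1)$ does not depend on the state of $e$. Write $x_i=\E_q[f(N_i)]$ and $y_i=\E_p[s^{N_i}]$. We claim that
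\begin{equation}\label{eq:two}
x_1\ge x_0\qquad\text{and}\qquad y_1\ge a\,y_0.
\end{equation}

The first inequality holds because $N_1\ge N_0$. For the second, condition on $\{K(A,F')=S\}$, an event determined by the edges that touch $S$. If $w\in S$, then $N_1=N_0$. If $w\notin S$, then $N_1-N_0=|K(\{w\},F'_S)|$, where $F'_S$ is the set of edges of $F'$ that do not touch $S$. The variable $|K(\{w\},F'_S)|$ is independent of the conditioning and is at most $|\calC_w|$, which has the law of $|\calC_o|$ by transitivity. In both cases $\E_p[s^{N_1}\mid K(A,F')=S]\ge a\,s^{|S|}$, and averaging over $S$ gives \eqref{eq:two}.

Now split according to the state of $e$. Using the induction hypothesis for $N_0$ and $N_1$ in the first line, we get
\begin{align*}
\E_p\big[f(N)\,s^N\big]&\ge(1-p)\,x_0y_0+p\,x_1y_1,\\
\E_q\big[f(N)\big]\;\E_p\big[s^N\big]&=\big((1-q)x_0+qx_1\big)\big((1-p)y_0+py_1\big).
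\end{align*}
The first right-hand side minus the second equals
\begin{equation}\label{eq:diff}
(x_1-x_0)\,\big(p(1-q)\,y_1-q(1-p)\,y_0\big),
\end{equation}
and both factors are non-negative by \eqref{eq:two} and \eqref{eq:odds}.
\end{proof}

\section{Proof of Theorem \ref{thm:quant}}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:quant}]
Let $F_1\subseteq F_2\subseteq\cdots$ be finite sets with union $E$, so that $M_j=|K(\{o\},F_j)|$ increases to $|\calC_o|$. By Lemma \ref{lem:key} with $f(k)=s^{-k}\ind_{k\ge n}$,
\[
\E_q\big[s^{-M_j}\ind_{M_j\ge n}\big]\le\frac{\Pro_p[M_j\ge n]}{\E_p[s^{M_j}]}\le\frac{\psi_n(p)}{a}.
\]
Monotone convergence as $j\to\infty$ gives the first inequality of the theorem. The second follows because $s^{-k}\ge s^{-n}$ for $k\ge n$.
\end{proof}

\section{Some comparisons and an extension}\label{sec:comp}

\paragraph{A. What is borrowed.} The idea of trading the weight $s^{|\calC_o|}$ for a decrease of $p$ by the factor $a$ is Vanneuville's. In \cite{Van25} this weight arises by conditioning the cluster to avoid a ghost field, and the conditioned configuration is shown to dominate $\Pro_{pa}$. That statement implies the case of Lemma \ref{lem:key} where $A=\{o\}$, $F$ is a ball and $q=pa$. Our bound $y_1\ge ay_0$ plays the role of his estimate on pivotal edges. Conditioning on one edge inside an induction is the textbook way to prove the Harris inequality \cite[Section 2.2]{Gri99}, and it also proves the abstract domination criterion used in \cite{Van25}. Finally, the computation of Section \ref{sec:idea} turns a harmonic function at one parameter into a superharmonic function at another. Swart \cite{Swa16} used a transformation of this kind to prove sharpness for the contact process.

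\paragraph{B. What is removed.} The proof in \cite{Van25} adds a ghost field to the probability space, sets up adaptive explorations, and then has three steps:
\begin{enumerate}
\item a criterion for stochastic domination along an exploration;
\item a reduction of this criterion, for a conditioned measure, to conditional probabilities of being pivotal;
\item a bound on these probabilities after every possible history, by the Harris--FKG inequality or, as a footnote there points out, by exploring further.
\end{enumerate}
Here the inequality we want is itself the induction hypothesis. There is no history to keep track of, since an edge that has been examined is deleted. Every expectation in Lemma~\ref{lem:key} is taken under a product measure, and no ghost field, exploration, pivotal edge, domination criterion or correlation inequality is needed.

The other routes to Theorem \ref{thm:main} need more. The one through \cite{DT16} uses Russo's formula, a differential inequality and a finite-size criterion to bound the mean volume, and then a separate argument such as that of \cite{AN84} for the tail. Those of \cite{DRT19,Hut20} need the OSSS inequality and the analysis of a differential inequality.

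\paragraph{C. The random-cluster model.} One motivation of \cite{Van25} was to reach dependent models, but the proof given there was not extended to them. The induction does extend, because the induction hypothesis can be used a second time, to control the probability that the edge $e$ is open. Exponential decay for this model is known from \cite{DRT19,Hut20}, by the OSSS method.

Fix $\kappa\ge1$. The \textit{random-cluster measure} of a finite graph gives a set $\omega$ of open edges a probability proportional to $(\frac{p}{1-p})^{|\omega|}\kappa^{k(\omega)}$, where $k(\omega)$ is the number of clusters. We use two standard facts \cite[Chapters 3 and 4]{Gri06}:
\begin{itemize}
\item[(i)] Under this measure, increasing functions are positively correlated.
\item[(ii)] The measures of finite subgraphs exhausting $G$ converge weakly to an automorphism-invariant measure $\phi_p$, called the \textit{free} measure. The restriction of $\phi_p$ to any finite subgraph stochastically dominates the measure of that subgraph.
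\end{itemize}

\begin{theorem}\label{thm:fk}
Theorems \ref{thm:main}, \ref{thm:quant} and \ref{thm:mf} remain true if $\Pro_p$ is replaced by $\phi_p$ throughout, including in the definitions of $\psi_n$, $\theta$, $p_c$ and $a$.
\end{theorem}

\begin{proof}
It suffices to prove Theorem \ref{thm:quant}. For finite $F$ and finite $A\neq\emptyset$, let $\phi_p^{A,F}$ be the random-cluster measure of the graph with edge set $F$ in which the vertices of $A$ are identified. We show by induction on $|F|$ that, for all $A$ and all functions $f$ that are non-decreasing for inclusion, the set $K=K(A,F)$ satisfies
\begin{equation}\label{eq:fk}
\phi_q^{A,F}\big[f(K)\big]\;\phi_p^{A,F}\big[s^{|K|}\big]\le\phi_p^{A,F}\big[f(K)\,s^{|K|}\big].
\end{equation}
This is an equality if no edge of $F$ leaves $A$. Otherwise take $e,w,F'$ as in Lemma \ref{lem:key}, and let $K_0=K(A,F')$ and $K_1=K(A\cup\{w\},F')$. For $t\in\{p,q\}$, conditioning $\phi_t^{A,F}$ on $e$ being closed or open gives $\phi_{t,0}=\phi_t^{A,F'}$ or $\phi_{t,1}=\phi_t^{A\cup\{w\},F'}$ respectively. Let $\gamma=1$ if $w\in K_0$ and $\gamma=1/\kappa$ otherwise, which is a non-decreasing function of $K_0$. Opening $e$ multiplies the weight of a configuration by $\frac{t}{1-t}\gamma$. So, with $t'=\phi_t^{A,F}[e\text{ is open}]$,
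\[
\phi_{t,1}[\,\cdot\,]=\frac{\phi_{t,0}[\gamma\;\cdot\,]}{\phi_{t,0}[\gamma]}
\qquad\text{and}\qquad
\frac{t'}{1-t'}=\frac{t}{1-t}\,\phi_{t,0}[\gamma].
\]

Put $x_i=\phi_{q,i}[f(K_i)]$ and $y_i=\phi_{p,i}[s^{|K_i|}]$. By (i), $x_1\ge\phi_{q,1}[f(K_0)]\ge x_0$. Under $\phi_{p,0}$ and given $K_0=S$, the edges of $F'_S$ follow the random-cluster measure of the subgraph that they form. Hence (ii) gives $\phi_{p,0}[s^{|K_1|}\mid K_0]\ge a\,s^{|K_0|}$, as in the proof of \eqref{eq:two}. Therefore
\[
\frac{p'}{1-p'}\,y_1=\frac{p}{1-p}\,\phi_{p,0}\big[\gamma s^{|K_1|}\big]
\ge\frac{ap}{1-p}\,\phi_{p,0}\big[\gamma s^{|K_0|}\big]
\ge\frac{q}{1-q}\,\phi_{q,0}[\gamma]\,y_0=\frac{q'}{1-q'}\,y_0,
\]
where the last inequality uses \eqref{eq:odds} and the induction hypothesis \textit{for the function $\gamma$}. The final computation of Lemma \ref{lem:key} now applies with $p',q'$ in place of $p,q$, and both factors in \eqref{eq:diff} are again non-negative. This proves \eqref{eq:fk}.

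With $F_j$ and $M_j$ as in Section \ref{sec:proof}, \eqref{eq:fk} and (ii) give, for $i\le j$,
\[
\phi_q^{\{o\},F_j}\big[s^{-M_i}\ind_{M_i\ge n}\big]\le\phi_q^{\{o\},F_j}\big[s^{-M_j}\ind_{M_j\ge n}\big]\le\frac{\psi_n(p)}{a}.
\]
Let $j\to\infty$, and then $i\to\infty$.
\end{proof}

\end{document}
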